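# Every rooted digraph has a large vertex-flame

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gut and Joó proved that every rooted digraph of size at most $\aleph_1$ has a large vertex-flame, and conjectured that the bound on the size is unnecessary. We prove their conjecture. We also answer their question on the edge version: every countable rooted digraph has a large edge-flame. Both results follow from one theorem on edge-flames in digraphs of arbitrary size.

## 1. Introduction

A *rooted digraph* $D=(V,E)$ has a root $r$ with no ingoing edges. Parallel edges are allowed and loops are not. Paths are finite and directed. We identify spanning subdigraphs with their edge sets. For $v\ne r$, let $\lambda_D(v)$ and $\kappa_D(v)$ be the largest numbers of edge-disjoint and of internally disjoint $r\to v$ paths, respectively.

Let $L\subseteq D$.

- $L$ is a *flame* (or *edge-flame*) if, for every $v\neq r$, the set $\operatorname{in}_L(v)$ of ingoing edges of $v$ is the set of last edges of some edge-disjoint $r\to v$ paths in $L$.
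- $L$ is *large* if, for every $v\ne r$, there are edge-disjoint $r\to v$ paths in $L$ and a choice of one edge from each such that the chosen edges meet every $r\to v$ path of $D$.

*Vertex-flames* and their largeness are defined in the same way, using internally disjoint paths and choosing one edge or one internal vertex from each path.

### Previous results

Lovász [9] proved that finite rooted digraphs have large flames and large vertex-flames.

Joó [7] proved that countable rooted digraphs have large vertex-flames. Erde, Gollin and Joó [4] showed that in a countable digraph every vertex-flame extends to a large one. The best known bound on the size is due to Gut and Joó [5, Theorem 1.3], who found large vertex-flames in all digraphs of size at most $\aleph_1$. They conjectured the same for all sizes [5, Conjecture 1.4].

The edge version was open even for countable digraphs [5, Question 1.5]. The only infinite case known to us is due to Joó and Tao [8]: in an acyclic digraph without backward-infinite paths, every flame extends to a large flame.

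### New results

We work in ZFC. The first theorem proves the conjecture of Gut and Joó, and the second answers their question.

**Theorem 1.** *Every rooted digraph $D$, of any cardinality, has a large vertex-flame. It can be chosen to contain any given vertex-flame $F$ with $|\operatorname{in}_F(v)|<\max\{\kappa_D(v),\aleph_0\}$ for all $v\neq r$.*

**Theorem 2.** *Every countable rooted digraph has a large edge-flame. More generally, so does every rooted digraph $D$ with $\lambda_D(v)\le\aleph_0$ for all $v\ne r$.*

Both are consequences of the following theorem.

**Theorem 3.** *Let $D$ be a rooted digraph such that $|\operatorname{out}_D(v)|<\lambda_D(v)$ for every $v\neq r$ with $\lambda_D(v)$ uncountable. Let $F\subseteq D$ be a flame with $|\operatorname{in}_F(v)|<\max\{\lambda_D(v),\aleph_0\}$ for all $v\ne r$. Then $F$ extends to a large flame of $D$.*

Theorem 2 follows by taking $F=\varnothing$.

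*Proof of Theorem 1 from Theorem 3.* We use the usual vertex splitting. Form $\hat D$ by replacing each $v\ne r$ with two vertices $v^-,v^+$ and an edge $s_v=v^-v^+$. Each edge $uv$ of $D$ becomes an edge $u^+v^-$, where $r^+=r$.

Internally disjoint $r\to v$ paths in $D$ correspond to edge-disjoint $r\to v^-$ paths in $\hat D$, so $\lambda_{\hat D}(v^-)=\kappa_D(v)$. Moreover, $v^-$ has out-degree $1$ and $\lambda_{\hat D}(v^+)\le1$. Thus Theorem 3 applies to $\hat D$ and the flame $F\cup\{s_v:\operatorname{in}_F(v)\ne\varnothing\}$.

Let $\hat L$ be the resulting large flame and put $L=\hat L\cap E$. The flame property and largeness of $\hat L$ at $v^-$ are the required properties of $L$ at $v$, with a chosen edge $s_x$ read as the internal vertex $x$. ∎

### Method and credit

There are two main new ideas.

The first is to treat vertices in increasing order of their connectivity from the root. A vertex of connectivity at least $\mu$ can stand in for the root when fewer than $\mu$ paths are needed. This reduces the problem to countable connectivities, without distinguishing regular from singular cardinals (Section 3).

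The second addresses the fact that edge-disjoint paths can pass through one vertex infinitely often. We fix only path systems that do not do this, and obtain the remaining paths at the end from a refinement of the countable Menger theorem (Section 5).

Bubbles, quasi-flames, the largeness criterion, and the scheme of fixing a path system and deleting the unused ingoing edges come from Joó [7]. The edge forms of the basic bubble lemmas appear in [8]. We reprove them because we need refinements. Lemma 13 adapts Aharoni's proof of the countable Menger theorem [1]; see also [2, Section 6].

## 2. Tools

A *system* is a set of pairwise edge-disjoint paths, each with at least one edge. For a system $\mathcal P$, we write $E(\mathcal P)$, $\operatorname{first}(\mathcal P)$ and $\operatorname{last}(\mathcal P)$ for its sets of edges, first edges and last edges.

Let $H$ be a rooted digraph and $v\ne r$. An edge *enters* $X$ if its head is in $X$ and its tail is not, and $\operatorname{in}_H(X)$ is the set of such edges. An $r\to X$ path meets $X$ only in its last vertex. A set $I\subseteq \operatorname{in}_H(v)$ is *linkable* if $I=\operatorname{last}(\mathcal P)$ for a system $\mathcal P$ of $r\to v$ paths.

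A *$v$-set* is a set $X$ with $v\in X\subseteq V-r$. A system of $r\to v$ paths is *orthogonal* to $X$ if $\operatorname{in}_H(X)$ consists of exactly one edge from each path. In that case $\lambda_H(v)=|\operatorname{in}_H(X)|$.

We use two kinds of contraction, in which edges keep their names.

- To *contract $R\ni r$ to the root*, delete all edges with head in $R$ and identify $R$ with $r$. If $v\notin R$, linkable subsets of $\operatorname{in}_H(v)$ remain linkable: cut each path at its last vertex in $R$.
- For a $v$-set $X$, form $H/X$ by deleting all edges with tail in $X$ and identifying $X$ to one vertex $t$.

We quote three results. Here $H_{\mathcal P}$ denotes $H$ with the edges of $\mathcal P$ reversed.

**(M)** (Aharoni and Berger [2].) *Some system of $r\to v$ paths is orthogonal to some $v$-set.*

**(P)** (Pym [10]; see also [3].) *For any systems $\mathcal P,\mathcal Q$ of $r\to v$ paths, there is a system $\mathcal R$ of $r\to v$ paths inside $E(\mathcal P)\cup E(\mathcal Q)$ with $\operatorname{first}(\mathcal R)\supseteq\operatorname{first}(\mathcal Q)$ and $\operatorname{last}(\mathcal R)\supseteq\operatorname{last}(\mathcal P)$.*

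**(A)** (Augmentation; see e.g. [6].) *Let $\mathcal P$ be a system of $r\to v$ paths. Suppose $H_{\mathcal P}$ has an $r\to v$ path with first edge $f$ and last edge $g$. Then $H$ has a system $\mathcal P'$ of $r\to v$ paths with $\operatorname{first}(\mathcal P')=\operatorname{first}(\mathcal P)+f$, $\operatorname{last}(\mathcal P')=\operatorname{last}(\mathcal P)+g$, and $E(\mathcal P')\setminus E(\mathcal P)$ finite.*

Statements (M) and (P) are the standard edge forms, obtained through the line digraph. Statement (A) is finite flow augmentation, applied to the finitely many paths that share an edge with the augmenting path.

### Bubbles

A *drain* of a $v$-set $X$ is a system $\mathcal Q$ of paths ending at $v$ with $\operatorname{first}(\mathcal Q)=\operatorname{in}_H(X)$. By edge-disjointness, these paths stay in $X$ after their first vertex. A *$v$-bubble* is a $v$-set with a drain. A drain is *light* if every vertex other than $v$ is the head of only finitely many of its edges. A bubble is *light* if it has a light drain.

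We use the following facts without comment.

- Whether $X$ is a bubble depends only on the edges with head in $X$.
- A drain remains a drain when edges outside it are deleted.
- An ingoing edge of $v$ that is not used by a drain of $X$ has its tail in $X$.

**Lemma 4 (gluing).** *Let $(X_\alpha)_{\alpha<\gamma}$ be subsets of $V-r$ with union $X$, and let $v\in X_0$. Put $X_{<\alpha}=\bigcup_{\beta<\alpha}X_\beta$ and $C_\alpha=X_\alpha\setminus X_{<\alpha}$. Let $\mathcal Q_\alpha$ be a system whose paths start outside $X_\alpha$ and have all other vertices in $X_\alpha$. Suppose that:*

1. *the paths of $\mathcal Q_0$ end at $v$, and for $\alpha>0$ the paths of $\mathcal Q_\alpha$ end in $X_{<\alpha}$;*
2. *if $\beta<\alpha$, every edge of $\mathcal Q_\alpha$ that enters $X_\beta$ lies in $\operatorname{first}(\mathcal Q_\beta)$.*

*Let $A$ be a set of edges entering $X$ such that each $g\in A$ with head in $C_\alpha$ lies in $\operatorname{first}(\mathcal Q_\alpha)$. Then there is a system $\mathcal R$ of paths ending at $v$, with $\operatorname{first}(\mathcal R)=A$, that stay in $X$ after their first vertex. Every edge of $\mathcal R$ with head in $C_\alpha$ is an edge of $\mathcal Q_\alpha$.*

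*Proof.* Let $g\in A$ have its head in $C_\alpha$, and follow its path in $\mathcal Q_\alpha$. If $\alpha=0$, follow it to $v$. Otherwise stop at the first edge $g'$ with head in $X_{<\alpha}$, say in $C_\beta$. This edge enters $X_\beta$, so it starts a path of $\mathcal Q_\beta$, and we repeat the procedure with $g'$. The indices decrease, so we obtain a path $R_g$ ending at $v$.

Let $f$ be an edge of $R_g$. If its tail is outside $X$, then $f=g$. If its tail is in $C_\delta$, then its predecessor on $R_g$ is its predecessor on the unique path of $\mathcal Q_\delta$ through $f$. Hence $f$ determines $g$, and the paths $R_g$ are edge-disjoint. ∎

**Lemma 5.**

(a) *There is a largest $v$-bubble $B_H(v)$, and it contains every $y$-bubble with $y\in B_H(v)$. Likewise, there is a largest light $v$-bubble, and it contains every light $y$-bubble for each of its vertices $y$.*

(b) *Let $X$ be a $v$-bubble of $H$. Let $Y$ be a $v$-bubble of a digraph $H'$ obtained from $H$ by adding edges with both ends in $X$. Then $X\cup Y$ is a $v$-bubble of $H$, with a drain that uses only edges of given drains of $X$ and $Y$.*

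*Proof.* Condition 2 of Lemma 4 is automatic for drains in a common digraph. Its last assertion shows that gluing light drains gives a light drain.

For (a), first glue $X_0=\{v\}$ with all the (light) $v$-bubbles, in any well-order. Then glue the result with the given $y$-bubble.

For (b), glue $X_0=X$ and $X_1=Y$ in $H'$. Every edge of the resulting drain with head in $X$ comes from the drain of $X$, so no added edge is used. ∎

**Lemma 6.** *Let $B=B_H(v)$.*

(a) *There is a system of $r\to B$ paths whose set of last edges is $\operatorname{in}_H(B)$. Hence some system of $r\to v$ paths is orthogonal to $B$.*

(b) *If $e$ is a new edge from a vertex $u\notin B$ to $v$, then $H+e$ has a system of $r\to B$ paths whose set of last edges is $\operatorname{in}_H(B)+e$.*

*Proof.* A drain of a $t$-bubble of $H/B$ can be continued along a drain of $B$. By the maximality of $B$, the only $t$-bubble is therefore $\{t\}$. So (M) gives a system $\mathcal P$ in $H/B$ orthogonal to $\{t\}$, which proves (a).

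Let $Z$ be the set of vertices not reachable from $r$ in $(H/B)_{\mathcal P}$. Then $t\in Z$, every edge of $H/B$ entering $Z$ belongs to $\mathcal P$, and no edge of $\mathcal P$ leaves $Z$. Thus $\mathcal P$ is orthogonal to $Z$, so $Z$ is a $t$-bubble and $Z=\{t\}$. Hence $u$ is reachable. Append $e$ to a path reaching $u$ and apply (A). ∎

Let $L\subseteq D$. A *certificate* for an edge $uv\in D\setminus L$ is a $v$-bubble of $L$ containing $u$. We call $L$ *certified in $D$* if every edge of $D\setminus L$ has a certificate.

**Lemma 7.** *If $L$ is certified in $D$, then no edge of $D\setminus L$ enters any $B_L(v)$. Consequently $L$ is large and $\lambda_L=\lambda_D$.*

*Proof.* If $uy\in D\setminus L$ and $y\in B_L(v)$, then $u\in B_L(v)$ by Lemma 5(a). So the system in $L$ given by Lemma 6(a) is orthogonal to $B_L(v)$ in $D$ as well. ∎

**Lemma 8.**

(a) *Let $\mathcal Q$ be a drain of a $v$-bubble $X$, and let $\mathcal P$ be a system of $r\to v$ paths. Then $X$ has a drain inside $E(\mathcal Q)\cup E(\mathcal P)$ that uses all of $\operatorname{last}(\mathcal P)$.*

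(b) *For every linkable $I\subseteq\operatorname{in}_H(v)$, there is a system of $r\to v$ paths that uses all of $I$ and is orthogonal to some $v$-set.*

*Proof.* For (a), contract $V\setminus X$ to the root and apply (P). For (b), take a system and a $v$-set from (M). The terminal segments of its paths form a drain. Replace this drain using (a). ∎

## 3. Reduction to countable connectivities

In this section we deduce Theorem 3 from the following proposition, which is proved in Sections 4–6.

**Proposition 9.** *Suppose that $\lambda_D(v)\le\aleph_0$ for all $v\ne r$. Then every flame $F\subseteq D$ with finite in-degrees extends to a flame that is certified in $D$.*

We first record how vertices of high connectivity replace the root.

**Lemma 10.** *Let $\theta$ be an uncountable cardinal, and let $v\neq r$ have in-degree or out-degree less than $\theta$ in $H$. Let $\mathcal R$ be a system of fewer than $\theta$ paths ending at $v$, each starting at $r$ or at a vertex $x$ with $\lambda_H(x)\ge\theta$. Then $\operatorname{last}(\mathcal R)$ is linkable in $H$.*

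*Proof.* Well-order $\mathcal R$. For each path starting at some $x\ne r$, choose an $r\to x$ path that avoids $v$, the edges of $\mathcal R$, and the edges of all paths chosen earlier. This is possible: among $\theta$ edge-disjoint $r\to x$ paths fewer than $\theta$ meet $v$, and at most $|\mathcal R|\cdot\aleph_0<\theta$ edges are forbidden.

Concatenation gives edge-disjoint $r\to v$ walks that meet $v$ only at their ends. Each contains an $r\to v$ path with the same last edge. ∎

*Proof of Theorem 3.* Let $V_\mu=\{v\ne r:\lambda_D(v)=\mu\}$, and define $V_{<\mu}$, $V_{\le\mu}$ and $V_{>\mu}$ analogously.

We delete edges in stages, one for each infinite cardinal $\mu\le|E|+\aleph_0$, in increasing order. At limits we take intersections. Stage $\aleph_0$ *handles* the vertices of $V_{\le\aleph_0}$, and stage $\mu>\aleph_0$ handles those of $V_\mu$. A stage deletes only edges outside $F$ whose heads it handles.

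Stage $\mu$ will produce a digraph $L_\mu$ in which every vertex $v$ handled at that stage satisfies the following.

**(I)** Some $v$-bubble contained in $V_{\le\mu}$ contains the tails of all edges in $\operatorname{in}_D(v)\setminus L_\mu$.

**(II)** There is a system $\mathcal R_v$ of at most $\mu$ paths with $\operatorname{last}(\mathcal R_v)=\operatorname{in}_{L_\mu}(v)$. Each path starts in $V_{>\mu}\cup\{r\}$ and has all other vertices in $V_{\le\mu}$.

Both statements involve only edges with head in $V_{\le\mu}$, so they remain true after all later stages.

This suffices. Let $L\supseteq F$ be the final digraph. By (I) it is certified in $D$, so it is large and $\lambda_L=\lambda_D$. By (II) and Lemma 10 with $\theta=\mu^+$, every $\operatorname{in}_L(v)$ is linkable in $L$. It remains to carry out the stages.

**Stage $\aleph_0$.** Let $D^*$ arise from $D$ by contracting $V_{>\aleph_0}\cup\{r\}$ to the root. For $v\in V_{\le\aleph_0}$, (M) gives a $v$-set $X$ with $\operatorname{in}_D(X)$ countable. Then $X\subseteq V_{\le\aleph_0}$, so $\lambda_{D^*}(v)\le\aleph_0$.

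The image of $F$ in $D^*$ is a flame with finite in-degrees. By Proposition 9 it extends to a flame $L^*$ certified in $D^*$. Deleting the edges of $D^*\setminus L^*$ from $D$ gives (I) and (II).

**Stage $\mu>\aleph_0$.** Let $H$ be the digraph left by the earlier stages. We proceed in two steps.

*Step 1: a simultaneous deletion.* For each $v\in V_\mu$, contract everything outside $V_{<\mu}\cup\{v\}$ to the root in $H$. Apply Lemma 8(b) there to $\operatorname{in}_F(v)$. Read in $H$, this gives a system $\mathcal S_v$ and a $v$-set $X_v\subseteq V_{<\mu}\cup\{v\}$ such that:

- each path of $\mathcal S_v$ starts at $r$ or at a vertex $x\neq v$ with $\lambda_D(x)\ge\mu$, has its internal vertices in $V_{<\mu}$, and ends at $v$;
- terminal segments of these paths form a drain of $X_v$;
- $\operatorname{in}_F(v)\subseteq\operatorname{last}(\mathcal S_v)$.

For all $v\in V_\mu$ simultaneously, delete the ingoing edges of $v$ outside $\operatorname{last}(\mathcal S_v)$. Call the result $H_0$.

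All edges of $\mathcal S_v$ have their heads in $V_{<\mu}\cup\{v\}$. Hence $\mathcal S_v$ lies in $H_0$, and it is unaffected by further deletions at other vertices of $V_\mu$. The bubble $X_v$ contains the tails of the edges just deleted at $v$.

*Step 2: processing the vertices.* We now *process* the vertices of $V_\mu$ one at a time, each exactly once, taking intersections at limits. To process $v$ is to choose a system $\mathcal R_v$ in the current digraph and delete the ingoing edges of $v$ outside $\operatorname{last}(\mathcal R_v)$. We maintain three conditions.

- (a) $\mathcal R_v$ has the form described in (II), and terminal segments of its paths form a drain of a $v$-set $Y_v\subseteq V_{\le\mu}$.
- (b) No edge of $F$, or of a system $\mathcal R_w$ already chosen, is deleted.
- (c) When $v$ is processed, it lies on fewer than $\mu$ of the systems $\mathcal R_w$ chosen earlier.

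First we show that (a) and (b) keep the current digraph $L$ certified in $D$ at all times, including limits. Edges deleted in earlier stages have certificates by (I). If $v\in V_\mu$ is unprocessed, then $X_v$ is still a $v$-bubble.

If $v$ is processed, then $Y_v$ is a $v$-bubble of $L$, and $X_v$ is a $v$-bubble of $L\cup\operatorname{in}_{H_0}(v)$. The edges added here have both ends in $Y_v$. By Lemma 5(b), $X_v\cup Y_v$ is a $v$-bubble of $L$. It lies in $V_{\le\mu}$ and contains the tails of all edges deleted at $v$ in either step. So $L$ is certified and $\lambda_L=\lambda_D$. This also gives (I) once all vertices are processed.

Next we show how to process a vertex $v$ that satisfies (c). Let $J$ consist of $\operatorname{in}_F(v)$ and all ingoing edges of $v$ used by earlier systems $\mathcal R_w$. Each such system uses at most $|\operatorname{out}_D(v)|$ ingoing edges of $v$, because its paths do not end at $v$. The product of two cardinals smaller than $\mu$ is smaller than $\mu$. So (c) and the hypotheses of the theorem give $|J|<\mu$.

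Apply Lemma 10, with $\theta=\mu$, to the paths of $\mathcal S_v$ whose last edge is in $J$. It shows that $J$ is linkable in $L$. By Lemma 8(b), $L$ has a system $\mathcal P_v$ of $r\to v$ paths that uses $J$ and is orthogonal to a $v$-set $Y_v$. Then
$$|\mathcal P_v|=|\operatorname{in}_L(Y_v)|=\lambda_L(v)=\mu .$$
Since $\lambda_L=\lambda_D$, it follows that $Y_v\subseteq V_{\le\mu}$.

Let $\mathcal R_v$ consist of the terminal segments of the paths of $\mathcal P_v$ from their last vertices in $V_{>\mu}\cup\{r\}$. These vertices are outside $Y_v$, so (a) holds. Condition (b) holds because $J\subseteq\operatorname{last}(\mathcal R_v)$.

Finally we arrange (c). Fix a map $\xi\mapsto(p(\xi),q(\xi))$ from $\mu$ to $\mu\times\mu$ that takes each value $\mu$ times, and hence unboundedly often. We work in rounds, each consisting of moves $\xi<\mu$.

- At move $0$, process any unprocessed vertex of $V_\mu$.
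- Whenever a vertex $w$ is processed at move $\xi$, list the vertices of $V_\mu$ on $\mathcal R_w$ as $(x_{\xi,\eta})_{\eta<\mu}$, allowing repetitions.
- At move $\xi>0$, process $x_{p(\xi),q(\xi)}$ if it has already been defined in this round and is unprocessed. Otherwise do nothing.

At the end of a round, every vertex of $V_\mu$ on a system chosen so far has been processed. So a vertex processed at move $\xi$ lies on no system from an earlier round, and on at most $|\xi|<\mu$ earlier systems from its own round. This is (c).

Repeating rounds transfinitely exhausts $V_\mu$ and completes the stage. ∎

## 4. Quasi-flames

A rooted digraph $G$ is a *quasi-flame* if every finite subset of every $\operatorname{in}_G(v)$ is linkable in $G$. By Zorn's lemma, every flame in $D$ is contained in a maximal quasi-flame $G\subseteq D$.

**Lemma 11.** *Let $G$ be a maximal quasi-flame in $D$. If $L\subseteq G$ is certified in $G$, then it is certified in $D$.*

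*Proof.* Let $e=uv\in D\setminus G$ and $B=B_L(v)$, and suppose $u\notin B$. By Lemma 7, $\operatorname{in}_G(B)=\operatorname{in}_L(B)$. By Lemma 6(b), $L+e$ has a system $\mathcal P$ of $r\to B$ paths with $\operatorname{last}(\mathcal P)=\operatorname{in}_G(B)+e$.

Let $J\subseteq\operatorname{in}_G(v)$ be finite, and take a system linking $J$ in $G$. In each of its paths, replace the segment up to the last edge entering $B$ by the path of $\mathcal P$ ending with that edge. Add the path of $\mathcal P$ ending with $e$. The resulting system links $J+e$ in $G+e$. Thus $G+e$ is a quasi-flame, contradicting maximality. ∎

**Lemma 12.** *Let $G$ be a quasi-flame, let $L$ be certified in $G$, and let $v\neq r$. Suppose that every edge of $G\setminus L$ with head different from $v$ has a certificate with a drain that uses only finitely many ingoing edges of $v$. Then every finite $J\subseteq\operatorname{in}_L(v)$ is linkable in $L$.*

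*Proof.* By Lemma 7, $\lambda_L(v)=\lambda_G(v)$. If this number is finite, it equals $|\operatorname{in}_G(v)|$ because $G$ is a quasi-flame. Then all of $\operatorname{in}_L(v)$ is linkable in $L$. So assume that $\lambda_L(v)$ is infinite.

Put $H=L\setminus(\operatorname{in}_L(v)\setminus J)$ and $X=B_H(v)$. By Lemma 6(a), $|\operatorname{in}_H(X)|=\lambda_H(v)\le|J|$.

We claim that no edge $uy\in G\setminus L$ with $y\ne v$ enters $X$. Suppose that $y\in X-v$. Let $Y$ be a certificate for $uy$, with a drain $\mathcal Q$ as in the hypothesis.

Assume first that $v\in Y$, and consider the edges of $L$ entering $X\cup Y$. Those with head in $X\setminus Y$ belong to the finite set $\operatorname{in}_H(X)$. Each of the others starts a path of $\mathcal Q$ that begins outside $X$ and ends at $y\in X$. Such a path uses an edge of $\operatorname{in}_H(X)\cup\operatorname{in}_L(v)$, and only finitely many paths of $\mathcal Q$ do so. Thus $\operatorname{in}_L(X\cup Y)$ is finite, although $\lambda_L(v)$ is infinite. This is impossible.

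Hence $v\notin Y$. Then $Y$ is also a $y$-bubble of $H$, so $u\in Y\subseteq X$ by Lemma 5(a). This proves the claim.

Now take a system linking $J$ in $G$. Each of its paths has an edge entering $X$. If this edge has head $v$, it is in $J$. Otherwise it is in $L$ by the claim. In both cases it lies in $H$. Hence $\lambda_H(v)=|\operatorname{in}_H(X)|\ge|J|$, so $J$ is linkable in $H$. ∎

## 5. Countable digraphs

Fix a vertex $t\ne r$. Call $H$ *hindered* if some $t$-bubble has a light drain that omits an edge of $\operatorname{in}_H(t)$. The point of the next lemma is that only light drains need to be excluded.

**Lemma 13.** *If $H$ has countably many edges and is not hindered, then $\operatorname{in}_H(t)$ is linkable.*

*Proof.* We prove two claims.

**Claim 1.** *Suppose that $H'$ is not hindered but $H'-f$ is. Then some light $t$-bubble of $H'$ contains the head of $f$.*

Let a bubble $X$ and a light drain $\mathcal Q$ show that $H'-f$ is hindered. Let $Z$ be the set of vertices from which $t$ can be reached in $(H'-f)_{\mathcal Q}$ by a path inside $X$.

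Every edge of $H'-f$ entering $Z$ belongs to $\mathcal Q$, and no edge of $\mathcal Q$ leaves $Z$. So terminal segments of the paths of $\mathcal Q$ form a light drain $\mathcal Q'$ of $Z$ in $H'-f$, with the same last edges. Since $H'$ is not hindered, $f$ enters $Z$.

By the definition of $Z$, there is a path inside $Z$ from the head of $f$ to $t$ in $H'_{\mathcal Q'}$. Contract $V\setminus Z$ to the root and apply (A). This gives a drain of $Z$ in $H'$ with only finitely many edges outside $\mathcal Q'$, which is therefore light. Claim 1 follows.

**Claim 2.** *For each $e\in\operatorname{in}_H(t)$ there is a finite edge set $T$ such that $T$ contains an $r\to t$ path, $T\cap\operatorname{in}_H(t)=\{e\}$, and $H\setminus T$ is not hindered.*

Start with $T=\{e\}$. The digraph $H-e$ is not hindered. Indeed, a witness for $H-e$ would be one for $H$, after adding the one-edge path $e$ to the drain if $e$ enters the bubble.

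Enumerate the edges of $H$ in order type at most $\omega$. At each step, let $U$ be the set of ends of the edges in the current $T$. If $r\in U$, stop. Otherwise examine the first edge $f$, not yet rejected, with head in $U-t$ and tail outside $U$. If there is none, stop. Add $f$ to $T$ if $H\setminus(T+f)$ is not hindered, and *reject* $f$ otherwise.

Every vertex of $U-t$ has a path to $t$ in $T$. So the claim holds if $r$ ever enters $U$.

Suppose it does not. Let $T^*$ and $U^*$ be the unions of the sets $T$ and $U$ over the at most $\omega$ steps. Each edge is examined at most once. Hence every edge with head in $U^*-t$ and tail outside $U^*$ is eventually examined and rejected.

Let $f_1,f_2,\dots$ be the rejected edges in order, and let $T_k$ be the value of $T$ when $f_k$ was rejected. By Claim 1, $H\setminus T_k$ has a $t$-bubble $X_k$ containing the head of $f_k$, with a light drain $\mathcal Q_k$. Put $T_0=\{e\}$ and $X_0=\{t\}$, and let $\mathcal Q_0$ be the drain of $X_0$ in $H-e$. Since $T_0\subseteq T_1\subseteq\cdots$, these systems satisfy conditions 1 and 2 of Lemma 4.

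Let $Y=U^*\cup\bigcup_kX_k$, which is a $t$-set. Every edge entering $Y$ has its head in some $X_k$. It is not in $T^*$, since its tail is outside $U^*$. So it lies in $\operatorname{first}(\mathcal Q_k)$ for every $k$ such that $X_k$ contains its head.

Lemma 4 with $A=\operatorname{in}_H(Y)$ now gives a light drain of $Y$ in $H$. This drain omits $e$, because every $\mathcal Q_k$ does. So $H$ is hindered, a contradiction. This proves Claim 2.

To finish, enumerate $\operatorname{in}_H(t)$ in order type at most $\omega$. Apply Claim 2 to its edges in turn, deleting the set $T$ each time. The paths obtained link $\operatorname{in}_H(t)$. ∎

**Proposition 14.** *Let $N$ be a quasi-flame with countably many vertices and edges. Let $W$ be a set of non-root vertices, and let $K\subseteq N$ have finite in-degrees. Then there is $L$ with $K\subseteq L\subseteq N$ such that:*

- *$L$ is certified in $N$;*
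- *all edges of $N\setminus L$ have their heads in $W$;*
- *$\operatorname{in}_L(w)$ is linkable in $L$ for every $w\in W$.*

*Proof.* Enumerate $W$ as $w_0,w_1,\dots$ without repetition, and put $L_0=N$.

At step $n$, let $Y_n$ be the largest light $w_n$-bubble of $L_n$. Let $J_n$ consist of $\operatorname{in}_K(w_n)$ and the ingoing edges of $w_n$ used by the earlier drains $\mathcal Q_0,\dots,\mathcal Q_{n-1}$. Choose a light drain $\mathcal Q_n$ of $Y_n$ in $L_n$ that uses all of $J_n$. Obtain $L_{n+1}$ by deleting the ingoing edges of $w_n$ that $\mathcal Q_n$ does not use.

We check that $\mathcal Q_n$ exists. The earlier drains lie in $L_n$ by construction, so every edge of $N\setminus L_n$ has a light certificate. The set $J_n$ is finite because these drains are light. By Lemma 12, $J_n$ is linkable in $L_n$. Apply Lemma 8(a) to a light drain of $Y_n$ and a finite system linking $J_n$. The resulting drain is light and uses $J_n$.

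Let $L=\bigcap_nL_n$. It contains $K$ and every $\mathcal Q_n$. Thus each $Y_n$ is a light $w_n$-bubble of $L$, and $L$ is certified in $N$.

Fix $n$, and let $Y\supseteq Y_n$ be the largest light $w_n$-bubble of $L$. By Lemma 5(a), $w_i\in Y$ implies $Y_i\subseteq Y$. So no edge of $N\setminus L$ enters $Y$. Hence $Y$ is a light $w_n$-bubble of $L_n$ as well, and therefore $Y=Y_n$.

A light drain of a $t$-bubble in $L/Y_n$ can be continued along $\mathcal Q_n$ to give a light drain in $L$. Consequently $\{t\}$ is the only light $t$-bubble of $L/Y_n$, and $L/Y_n$ is not hindered.

By Lemma 13, $L$ has a system of $r\to Y_n$ paths whose set of last edges is $\operatorname{in}_L(Y_n)$. Continuing these paths along $\mathcal Q_n$ links $\operatorname{last}(\mathcal Q_n)=\operatorname{in}_L(w_n)$. ∎

Together with Lemmas 7 and 11, this already proves Theorem 2 for countable digraphs.

## 6. Proof of Proposition 9

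Let $G\supseteq F$ be a maximal quasi-flame in $D$. By Lemma 11, it suffices to find a flame containing $F$ that is certified in $G$.

A *state* is a pair $(U,L)$ with $r\in U\subseteq V$ and $F\subseteq L\subseteq G$ such that:

**(S1)** No edge of $L$ enters $U$.

**(S2)** $\operatorname{in}_L(v)$ is linkable in $L$ for every $v\in U-r$.

**(S3)** Every edge of $G\setminus L$ has its head in $U$, and has a certificate with a drain all of whose edges have their heads in $U$.

The pair $(\{r\},G)$ is a state. Given a state with $U\ne V$, we will construct a state $(U',L')$ with $U\subsetneq U'$, where $L'$ arises from $L$ by deleting edges with heads in $U'\setminus U$.

This is enough. By (S1), the paths in (S2) lie inside $U$. So neither they nor the drains in (S3) are affected by later deletions. At limits we may therefore take the union of the sets $U$ and the intersection of the digraphs $L$. Eventually $U=V$, and then $L$ is as required.

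Fix a state $(U,L)$ with $U\neq V$. Then $L$ is a quasi-flame: use (S2) for vertices in $U$, and (S3) with Lemma 12 for vertices outside $U$.

**Controlling all but countably many ingoing edges.** Let $w\notin U$. Say that a path *misses* a set $C$ of vertices and edges if none of its edges or internal vertices lies in $C$. Call $z\ne w$ *rich for $w$* if every countable $C$ is missed by some $z\to w$ path in $L$.

For each $z\neq w$ that is not rich, fix a countable set $C_z$ witnessing this. The root is not rich, since otherwise we could recursively choose $\aleph_1$ edge-disjoint $r\to w$ paths.

By closing off in $\omega$ steps, choose a countable set $S_w$ of vertices and edges such that:

- $r\in S_w$;
- $S_w$ contains both ends of each of its edges;
- $C_z\subseteq S_w$ for each vertex $z\in S_w-w$ that is not rich.

Let $Y_w$ consist of $w$ and all vertices that have a path to $w$ in $L$ missing $S_w$. Put $Z_w=(Y_w\cap S_w)-w$. Every vertex of $Z_w$ is rich for $w$. In particular $r\notin Y_w$. Moreover:

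**(Y1)** Every edge of $\operatorname{in}_L(w)\setminus S_w$ has its tail in $Y_w$.

**(Y2)** Every edge of $L$ entering $Y_w$ has its head in $Z_w\cup\{w\}$.

Property (Y1) is immediate. For (Y2), suppose that $ux$ enters $Y_w$, with $x\ne w$ and $x\notin S_w$. Then the edge $ux$ is not in $S_w$ either. Putting it in front of an $x\to w$ path missing $S_w$ shows $u\in Y_w$, a contradiction.

**A countable piece.** We choose a countable subdigraph $N$ of $L$, not necessarily spanning. Its vertex set $V_N$ contains $r$ and some vertex outside $U$. Writing $W=V_N\setminus U$, we require the following.

1. $N$ contains $\operatorname{in}_L(v)$ for each $v\in V_N\cap U$, and contains $S_w\cup\operatorname{in}_F(w)$ for each $w\in W$.
2. $N$ is a quasi-flame.
3. For each $w\in W$ and $z\in Z_w$, $N$ contains infinitely many *reserved* $z\to w$ paths inside $Y_w$. The reserved paths, taken over all pairs $(w,z)$, are pairwise edge-disjoint and have pairwise disjoint sets of internal vertices.

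We build $N$ in $\omega$ rounds, each of which meets the countably many demands raised by the part built so far. The sets in requirement 1 are countable; for $v\in U$ this follows from (S2) and $\lambda_D(v)\le\aleph_0$. For requirement 2, we add a linking system from $L$ for each finite set of edges with a common head. For requirement 3, richness gives a path missing $S_w$ and all vertices and edges of the countably many paths reserved earlier. Such a path lies inside $Y_w$.

Let $K$ consist of $F\cap N$ and all edges of reserved paths other than their last edges. Each vertex is internal to at most one reserved path, so $K$ has finite in-degrees. Apply Proposition 14 to $N$, $W$ and $K$, and call the result $L_N$. Put
$$U'=U\cup V_N,\qquad L'=L_N\cup\{e\in L:\text{the head of }e\text{ is not in }V_N\}.$$

By requirement 1, $F\subseteq L'$, and all edges of $L\setminus L'$ have their heads in $W$. No edge of $L'$ enters $U$ or $V_N$, so (S1) holds. Proposition 14 gives (S2) for the vertices of $W$. The old linking systems and drains are unaffected.

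It remains to verify (S3) for the edges deleted at a vertex $w\in W$. The set $X=B_{L_N}(w)$ is a $w$-bubble of $L'$ with a drain in $N$. It contains the tails of all edges in $\operatorname{in}_N(w)\setminus L_N$. Thus
$$L''=L'\cup\operatorname{in}_N(w)$$
arises from $L'$ by adding edges with both ends in $X$.

All reserved paths ending at $w$ lie in $L''$. Each $z\in Z_w\subseteq V_N$ has only countably many ingoing edges in $L''$. So we can continue each edge of $L''$ that enters $Y_w$ at $z$ along its own reserved $z\to w$ path. We take the edges that enter $Y_w$ at $w$ as one-edge paths. By (Y2), these paths form a drain of $Y_w$ in $L''$, and this drain lies in $N$.

By Lemma 5(b), $X\cup Y_w$ is a $w$-bubble of $L'$ with a drain in $N$. It contains the tail of every edge deleted at $w$: the tail is in $X$ if the edge belongs to $N$, and in $Y_w$ by (Y1) otherwise. Thus (S3) holds, and $(U',L')$ is a state.

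This proves Proposition 9, and with it Theorems 1–3. ∎

**Remark.** Joó and Tao [8] conjecture that in every rooted digraph every edge-flame extends to a large one. Theorem 3 proves this under its two degree hypotheses, and we do not settle it in general. The out-degree hypothesis holds automatically after vertex splitting, which is why Theorem 1 needs no assumption on $D$.
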